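# Euler system norm relations for GSp(2n), and an Euler system for GSp(8)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cauchi and Rodrigues Jacinto constructed cohomology classes on the Siegel sixfold that are norm compatible in the $p$-cyclotomic tower. For every $n\ge3$ we construct integral classes on the Siegel variety of genus $n$ that satisfy both the wild and the tame Euler system relations, with the spin Euler factor of degree $2^n$. For $n=4$ this gives an Euler system for 16-dimensional spin Galois representations. For $n=3,4$ we also determine exactly which Hecke operators can occur in a local tame norm relation.

## 1. Introduction

### 1.1. Known results

Loeffler, Skinner and Zerbes [LSZ] constructed an Euler system for $\mathrm{GSp}_4$. For $\mathrm{GSp}_6$, Cauchi and Rodrigues Jacinto [CR] pushed forward Eisenstein classes from a triple product of modular curves and proved the norm relations at $p$. Loeffler [Lo] later reduced such relations to an open orbit condition.

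Shah [Sh] proved the tame relations for the same triple product and the unramified test function, by a long double coset computation, and announced the resulting Euler system. This is the strongest previous result I know. The general method of Cai, Fan and Lai [CFL] requires a spherical variety, so it does not apply here.

Cauchi, Lemma and Rodrigues Jacinto [CLR] studied the archimedean regulators of similar classes in higher genus, including those for $\mathrm{GL}_2\times\mathrm{GL}_2\times\mathrm{GSp}_4\subset\mathrm{GSp}_8$. I know of no earlier Euler system relations for these classes.

### 1.2. Setting

Let $n\ge3$. If $n=3$, let $E$ be $\mathbb Q\times\mathbb Q$ or a real quadratic field. If $n\ge4$, let $E=\mathbb Q\times\mathbb Q$. Put $\mathcal O=\mathbb Z\times\mathcal O_E$ and $\varepsilon=(1,0)\in\mathcal O$. Consider the $\mathcal O$-module
$$L_0=\mathcal O\quad(n=3),\qquad L_0=\mathbb Z\oplus\mathbb Z\oplus\mathbb Z^{n-2}\quad(n\ge4).$$
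Give $\Lambda=L_0\oplus L_0^\vee$ its standard alternating form, for which $\mathcal O$ acts by self-adjoint operators. Let $G=\mathrm{GSp}(\Lambda)$, with similitude character $\nu$. Let $H$ be the centralizer of $\mathcal O$ in $G$. Over $\mathbb Q$ it is
$$\mathrm{GL}_2\times_{\mathbb G_m}\mathrm{GL}^*_{2,E}\quad(n=3),\qquad \mathrm{GL}_2\times_{\mathbb G_m}\mathrm{GL}_2\times_{\mathbb G_m}\mathrm{GSp}_{2n-4}\quad(n\ge4),$$
where $*$ means that the determinant lies in $\mathbb G_m$.

Put $d=n(n+1)/2$ and $q=2n-2$. The Siegel variety $S_G$ has dimension $d$, and the Shimura variety $S_H$ has codimension $q-1$ in it.

Write $W=\varepsilon\Lambda=\mathbb Ze_1\oplus\mathbb Zf_1$, with $e_1\in L_0$ and $f_1\in L_0^\vee$ dual to each other. For $n\geq4$ these are the first vectors of the standard dual bases $e_i,f_i$. Put $w_0=e_1+f_1$, and let $Q$ be its stabilizer in $H$.

Embed $H$ in $\tilde G=G\times\mathbb G_m$ by $h\mapsto(h,\nu(h))$. For a local field or adele ring $A$, put
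$$X(A)=\tilde G(A)\times^{H(A)}W(A),\qquad [gh,w]=[g,hw].$$
The *unramified test function* $\phi^0_\ell$ is the indicator function of the image of $\tilde G(\mathbb Z_\ell)\times W(\mathbb Z_\ell)$ in $X(\mathbb Q_\ell)$.

Let $\mu(t)\in H$ act by $1$ on $L_0$ and by $t$ on $L_0^\vee$. The *spin Hecke polynomial* $\mathcal P_\ell(Y)$ is the polynomial over the spherical Hecke algebra of $G(\mathbb Q_\ell)$ whose normalized Satake transform is
$$\prod_{\mu'}(1-\ell^{d/2}e^{\mu'}Y).$$
Here $\mu'$ runs over the $2^n$ Weyl conjugates of $\mu$. Its coefficients are defined over $\mathbb Z[1/\ell]$.

### 1.3. Results

Fix any prime $p$. Lemma 7 constructs a grading $\Lambda=\bigoplus_{i\ge0}\Lambda_i$ with $\Lambda_0=\mathbb Zw_0$. Its ranks are
$$(1,2,2,1),\qquad(1,2,1,1,2,1),\qquad(1,2,1,2n-8,1,2,1)$$
for $n=3$, $n=4$ and $n\ge5$ respectively. Let $M\subset G$ be the Levi subgroup preserving the grading. Let $N^+$ and $N^-$ be the unipotent subgroups that raise and lower degrees. Let $\delta\in G(\mathbb Q_p)$ act by $p^i$ on $\Lambda_i$.

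Fix the following data.

* An integer $c>1$ prime to $6p$, and a finite set of primes $\Sigma$ containing those dividing $2pc$.
* A neat level $K^p=\prod_{\ell\ne p}K_\ell$, with $K_\ell=G(\mathbb Z_\ell)$ if $\ell\mid c$ or $\ell\notin\Sigma$.
* A subgroup $J\subset G(\mathbb Z_p)$ that contains the kernel of reduction modulo $p$ and satisfies $J=(J\cap N^+)(J\cap M)(J\cap N^-)$.
* A representation $\mathcal V$ of $G_{\mathbb Z_p}$ on a finite free $\mathbb Z_p$-module, and a $Q$-fixed vector $v\in\mathcal V$.
* For each $\ell\nmid pc$, a $(K_\ell\times\mathbb Z_\ell^\times)$-invariant function $\phi_\ell\in C_c^\infty(X(\mathbb Q_\ell),\mathbb Z_p)$, equal to $\phi_\ell^0$ for almost all $\ell$.

For $t\ge1$ put $J_t=\{g\in J:gw_0\equiv w_0\bmod p^t\}$ and $S_t=S_G(K^pJ_t)$. Let $p^\kappa$ be the eigenvalue of $\delta$ on $\mathcal V[1/p]$ of least valuation, and put $U=p^{-\kappa}[J_t\delta J_t]$.

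Cohomology with coefficients in $\mathcal V$ means the inverse limit of étale cohomology with coefficients in $\mathcal V/p^s$. Let $\sigma_\ell$ be the arithmetic Frobenius on cyclotomic fields.

**Theorem A.** *Fix $a\in\mathbb Z$. For $t,r\ge1$ and squarefree $m$ prime to $\Sigma$, formula (7) below defines classes*
$$z_{m,t,r}\in H^{2q-1}\big(S_t\otimes\mathbb Q(\zeta_{mp^r}),\mathcal V(q)\big).$$
*The class $z_{1,t,r}$ is the pushforward from $S_H$ of Siegel units attached to $v$ and $(\phi_\ell)$. The classes satisfy:*

1. $\mathrm{Tr}_{S_{t+1}/S_t}\,z_{m,t+1,r}=z_{m,t,r}$;
2. $\mathrm{norm}\,z_{m,t,r+1}=Uz_{m,t,r}$;
3. $\mathrm{norm}\,z_{m\ell,t,r}=\mathcal P_\ell(\ell^a\sigma_\ell^{-1})\,z_{m,t,r}$ *for every prime $\ell\notin\Sigma$ with $\ell\nmid m$.*

The main theorem of [CR] consists of relations 1 and 2 for $n=3$, $E=\mathbb Q\times\mathbb Q$ and $m=1$. Our conventions differ from theirs by the automorphism $g\mapsto\nu(g)^{-1}g$. In a basis adapted to the grading, it takes their $\eta_p^{-1}$ to $\delta$ and their groups $K_{t,0}$ to groups $K^pJ_t$. Their factor $\sigma_p^3$ can be absorbed into the classes.

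The tame relation follows from a local theorem. Let $R$ be $\mathbb Z[1/\ell]$, or $\mathbb Z_p$ with $p\ne\ell$. Put
$$K=\tilde G(\mathbb Z_\ell),\qquad K_1=G(\mathbb Z_\ell)\times(1+\ell\mathbb Z_\ell),\qquad\mathcal S=C_c^\infty(X(\mathbb Q_\ell),R).$$
Let $\mathcal H$ be the spherical Hecke algebra of $\tilde G(\mathbb Q_\ell)$ over $R$. Put $\mathcal P=\mathcal P_\ell([\ell])\in\mathcal H$, where $[\ell]$ is the indicator function of $(1,\ell)K$.

**Theorem B.**

1. *For all $n\ge3$ and all $\ell$, we have $(\ell-1,\mathcal P)\,\mathcal S^K\subset\mathrm{Tr}^K_{K_1}\mathcal S^{K_1}$.*
2. *If $n\in\{3,4\}$ and $\ell\nmid2\,\mathrm{disc}(E)$, then*
$$\{T\in\mathcal H:\ T\phi_\ell^0\in\mathrm{Tr}^K_{K_1}\mathcal S^{K_1}\}=(\ell-1,\mathcal P).$$

For $n=3,4$ we have $2q-1=d+1$, so we obtain classes in Galois cohomology. Let $\mathbf T$ be a Galois-stable lattice in a representation of $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$ over a finite extension of $\mathbb Q_p$, unramified outside $\Sigma$. Suppose we are given a Galois-equivariant map
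$$\mathrm{pr}:H^d(S_{t,\bar{\mathbb Q}},\mathcal V(q))\to\mathbf T$$
that carries the Hecke operators outside $\Sigma$ to a system of eigenvalues $\theta$. Suppose also that, for some $a\in\mathbb Z$,
$$\det(1-\mathrm{Fr}_\ell^{-1}Y\mid\mathbf T^\vee(1))=\theta(\mathcal P_\ell)(\ell^aY)\qquad(\ell\notin\Sigma).\tag{1}$$
The intended examples are twists of the $2^n$-dimensional spin representations of Kret and Shin [KS].

**Corollary C.** *Let $n\in\{3,4\}$. The $U$-ordinary parts of the classes $z_{m,t,r}$ give an Euler system for $\mathbf T$ in the sense of Rubin [Ru, Definition 2.1.1].*

**What is new.** Theorem A is new for every $n\ge4$, and Corollary C is new for $\mathrm{GSp}_8$. For $\mathrm{GSp}_6$, Theorem B strengthens [Sh] in three ways. It treats every integral test function, it allows $E$ to be a field with $\ell$ inert or ramified, and it shows that the Euler factor is optimal.

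**What is not proved.** As in [CR] and [Sh], I do not prove that the Galois cohomology classes are nonzero. For $n\ge5$ the classes lie in degree less than $d+1$, and I make no claim about spin Galois representations.

**Sources of the method.** The space $X$ and the idea of Proposition 9 come from [CFL]. The congruence in Lemma 4 is a form of a lemma of Zhao [Zh, §3.1], which rests on [Bo]. I prove it by the fixed point argument of [TV]. Section 4 follows the open orbit method of [Lo]. Optimality results for $\mathrm{GL}_2\times\mathrm{GL}_2$ are due to Groutides [Gro]. The main new ingredients are Proposition 3 and Lemmas 5 and 7.

## 2. Stabilizers

In §§2 and 3, all groups and lattices are taken over $\mathbb Q_\ell$ and $\mathbb Z_\ell$, and $X=X(\mathbb Q_\ell)$.

Suppose a commutative algebra acts on a symplectic space by self-adjoint operators. Then every cyclic submodule is isotropic, because
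$$\langle ax,bx\rangle=\langle abx,x\rangle=\langle x,abx\rangle=-\langle abx,x\rangle.$$

**Lemma 1.** *Let $\Gamma$ be a self-dual symplectic lattice. Let $N_1,N_2$ be isotropic submodules such that $N_1\oplus N_2\to\Gamma$ is split injective. Then $\Gamma=L\oplus L'$ for some isotropic $L\supset N_1$ and $L'\supset N_2$.*

*Proof.* Choose isotropic $L\supset N_1$ and $L'\supset N_2$ of maximal total rank such that $L\oplus L'\to\Gamma$ is split injective. Let bars denote reduction modulo $\ell$.

A vector of $\bar L^\perp$ outside $\bar L\oplus\bar L'$ could be lifted to $L^\perp$ and added to $L$, contradicting maximality. The same holds for $L'$. Hence
$$\bar L\oplus\bar L'\supset\bar L^\perp+\bar L'^\perp=(\bar L\cap\bar L')^\perp=\bar\Gamma.\qquad\square$$

**Lemma 2.** *Let $A=A'\times\mathbb Q_\ell$ be an étale algebra with $\dim A'\le2$, acting by self-adjoint operators on a symplectic space $V$. Write $V=V'\perp V''$ accordingly, allowing $A'=0$ or $V''=0$. Assume that $V'$ is free of rank two over $A'$. Then every self-dual lattice $\Gamma\subset V$ is a direct sum of two isotropic submodules whose $\mathbb Q_\ell$-spans are $A$-stable.*

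*Proof.* Put $N=\Gamma\cap V'$, a direct summand of $\Gamma$. We first show that $N=N_1\oplus N_2$ with each $N_i[1/\ell]$ free of rank one over $A'$. This is clear if $\dim A'\le1$. For $\dim A'=2$ it is classical (compare [Ba]), and here is a proof.

The order $\mathfrak o=\{b\in A':bN\subset N\}$ has the form $\mathbb Z_\ell\oplus\mathbb Z_\ell\vartheta$. The element $\vartheta$ is not scalar on $N/\ell N$. Otherwise $(\vartheta-b)/\ell$ would lie in $\mathfrak o$ for some $b\in\mathbb Z_\ell$. So there is $x\in N$ such that $x$ and $\vartheta x$ are independent modulo $\ell$.

Choose a linear form $\lambda:N\to\mathbb Z_\ell$ with $\lambda(x)=0$ and $\lambda(\vartheta x)=1$. The map $y\mapsto(\lambda(y),\lambda(\vartheta y))$ restricts to an isomorphism $\mathfrak ox\to\mathbb Z_\ell^2$, and its kernel is $\mathfrak o$-stable. Take $N_1=\mathfrak ox$, and take $N_2$ to be this kernel.

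Both $N_i$ are isotropic, so Lemma 1 gives $\Gamma=L\oplus L'$. Let $\pi$ be the projector onto $L$ along $L'$. It preserves $V'$ and is $A'$-linear there. Its adjoint $1-\pi$ also preserves $V'$, so $\pi$ preserves $V''$. Thus $\pi$ is $A$-linear. ∎

Put $\tilde\mu(t)=(\mu(t),t)$. Call $x\in X$ *special* if it is fixed by a $K$-conjugate of $\tilde\mu(\mathbb Q_\ell^\times)$.

**Proposition 3.** *If $x=[(g,y),w]$ is not special, then $w\ne0$ and $\mathrm{Stab}_K(x)\subset K_1$.*

*Proof.* Put $V=\Lambda[1/\ell]$ and $\Gamma=g^{-1}\Lambda$. This lattice is self-dual after rescaling the form. We have
$$\mathrm{Stab}_K(x)=\{(ghg^{-1},\nu(h)):\ h\in H,\ hw=w,\ h\Gamma=\Gamma\}.$$
The group $\mathrm{Sp}(\Lambda)$ is transitive on decompositions of $\Lambda$ into two isotropic summands. Hence $x$ is special as soon as
$$\Gamma=L\oplus L',\quad L,L'\text{ isotropic with }\mathcal O\text{-stable spans},\quad w\in L[1/\ell].\tag{2}$$

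If $w=0$, Lemma 2 gives (2). For $n=3$, take $A'=E\otimes\mathbb Q_\ell$. For $n\ge4$, take $A'$ to be the first two factors of $\mathcal O\otimes\mathbb Q_\ell=\mathbb Q_\ell^3$.

Now suppose that $w\ne0$ and that some $h$ in the stabilizer has $\nu(h)\not\equiv1\bmod\ell$. We prove (2). The closed group generated by $h$ is the product of a pro-$\ell$ group and a finite group of order prime to $\ell$. So we may assume that $h$ has finite order $k$ prime to $\ell$, and that $\zeta=\nu(h)\ne1$.

The operators
$$\pi_1=\frac1k\sum_{i\bmod k}h^i,\qquad\pi_\zeta=\frac1k\sum_{i\bmod k}\zeta^{-i}h^i$$
are idempotents with product zero. They preserve $\Gamma$ and commute with $\mathcal O$. They are adjoint to each other, since the adjoint of $h$ is $\zeta h^{-1}$. Therefore
$$\Gamma=(\pi_1\Gamma\oplus\pi_\zeta\Gamma)\perp\Gamma^\circ,$$
where $\pi_1\Gamma$ and $\pi_\zeta\Gamma$ are isotropic and $\Gamma^\circ$ is self-dual.

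On the plane $\varepsilon V$, the element $h$ fixes $w$ and has determinant $\zeta$. Its eigenvalues there are thus $1$ and $\zeta$. So $V^\circ=\Gamma^\circ[1/\ell]$ is a nondegenerate $\mathcal O$-stable subspace of $(1-\varepsilon)V$.

Lines over a field factor of $\mathcal O\otimes\mathbb Q_\ell$ are isotropic. Hence each component of $V$ of rank two over such a factor meets $V^\circ$ in zero or lies in $V^\circ$. It follows that Lemma 2 applies to $\Gamma^\circ$:

* For $n=3$, take $A'$ to be the quotient of $E\otimes\mathbb Q_\ell$ that acts faithfully on $V^\circ$.
* For $n\ge4$, take $A'$ to be the second factor of $\mathbb Q_\ell^3$ if that component occurs in $V^\circ$, and zero otherwise.

We obtain $\Gamma^\circ=L^\circ\oplus L'^\circ$. Then $L=\pi_1\Gamma\oplus L^\circ$ and $L'=\pi_\zeta\Gamma\oplus L'^\circ$ satisfy (2). ∎

## 3. Proof of Theorem B

### 3.1. Hecke operators modulo $\ell-1$

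The Hecke action is $(Tf)(x)=\sum_{g\in\tilde G/K}T(g)f(g^{-1}x)$. Put $\bar R=R/(\ell-1)$.

Let $\tilde M$ be the centralizer of $\tilde\mu$ in $\tilde G$, and put $K_M=\tilde M\cap K$. Let $N\cong\mathbb Q_\ell^d$ be the unipotent radical of a parabolic subgroup with Levi factor $\tilde M$. Conjugation by $\tilde\mu(t)$ acts on $N$ by the scalar $t^{\pm1}$. Hence the group $\Delta\subset\mathbb Z_\ell^\times$ of $(\ell-1)$-th roots of unity acts freely on the nonzero elements of $N/N(\mathbb Z_\ell)$.

Let $X_*$ be the cocharacter lattice of a split maximal torus of $\tilde M$. Let $\Omega$ and $\Omega_M$ be the Weyl groups of $\tilde G$ and $\tilde M$. We use the following standard facts about the unnormalized Satake transform [Gr]:

* It is a ring homomorphism defined over $\mathbb Z$, and it is transitive with respect to Levi subgroups.
* The coefficients of Weyl-conjugate cocharacters differ by integral powers of $\ell$.
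* It is triangular for the dominance order, with powers of $\ell$ on the diagonal.

Modulo $\ell-1$, it therefore gives isomorphisms
$$\mathsf S_G:\mathcal H\otimes\bar R\xrightarrow{\sim}\bar R[X_*]^\Omega,\qquad\mathsf S_M:\mathcal H(\tilde M,K_M;\bar R)\xrightarrow{\sim}\bar R[X_*]^{\Omega_M}.$$
The free action of $\Delta$ shows that $\sum_{u\in N/N(\mathbb Z_\ell)}T(mu)\equiv T(m)$ for $m\in\tilde M$. Together with the definition of $\mathcal P$, this gives
$$\mathsf S_G(T)=\mathsf S_M(T|_{\tilde M}),\qquad\mathsf S_G(\mathcal P)=\prod_{\mu'\in\Omega\tilde\mu}(1-e^{\mu'}).\tag{3}$$

**Lemma 4.** *Let $f\in\mathcal S^K$ and $T\in\mathcal H$. If $x$ is fixed by $\tilde\mu(\mathbb Q_\ell^\times)$, then*
$$(Tf)(x)\equiv\sum_{m\in\tilde M/K_M}T(m)f(m^{-1}x)\pmod{\ell-1}.\tag{4}$$
*Moreover, $\mathcal Pf$ vanishes modulo $\ell-1$ at every special point.*

*Proof.* By the Iwasawa decomposition, $\tilde G/K$ is represented by the products $mu$, with $m$ in a set of representatives of $\tilde M/K_M$ and $u\in N/N(\mathbb Z_\ell)$. The summand $T(g)f(g^{-1}x)$ is invariant under left multiplication of $g$ by $\tilde\mu(\Delta)$. This group acts freely on the cosets with $u\ne0$, which proves (4).

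Since $\mathcal Pf$ is $K$-invariant, it suffices to prove the last assertion when $x$ is fixed by $\tilde\mu$. In (3), both $1-e^{\tilde\mu}$ and the product of the other factors are $\Omega_M$-invariant. So there is a compactly supported $K_M$-bi-invariant function $T'$ with
$$\mathcal P(m)\equiv T'(m)-T'(\tilde\mu(\ell)^{-1}m)\qquad(m\in\tilde M).$$
The function $m\mapsto f(m^{-1}x)$ is invariant under $\tilde\mu(\ell)$. Hence the sum in (4) vanishes for $T=\mathcal P$. ∎

**Proof of Theorem B(1).** Let $f\in\mathcal S^K$. We have $(\ell-1)f=\mathrm{Tr}f$, so it remains to treat $\mathcal Pf$.

The set $C=\{x:(\mathcal Pf)(x)\notin(\ell-1)R\}$ is compact, open and $K$-stable. The part of $\mathcal Pf$ supported outside $C$ is divisible by $\ell-1$, so it is a trace.

By Lemma 4, $C$ contains no special point. By Proposition 3, each $x\in C$ has $w\ne0$ and $\mathrm{Stab}_K(x)\subset K_1$. The locus $w\ne0$ is a single open $\tilde G$-orbit, so $Kx$ and $K_1x$ are open. Thus $C$ is a finite union of $K$-orbits. For each of them we have $1_{Kx}=\mathrm{Tr}\,1_{K_1x}$, so the part of $\mathcal Pf$ supported on $C$ is also a trace. ∎

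### 3.2. Optimality

Assume now that $n\in\{3,4\}$ and $\ell\nmid2\,\mathrm{disc}(E)$. Put $\mathsf G=\mathrm{GL}(L_0[1/\ell])$ and $\mathsf K=\mathrm{GL}(L_0)$. Let $D\subset\mathsf G$ be the group of $\mathcal O$-linear automorphisms that fix $e_1$, and put $D_0=D\cap\mathsf K$.

**Lemma 5.** *Let $\Phi:\mathsf G\to\bar R$ be compactly supported and $\mathsf K$-bi-invariant. If $\sum_{h\in D_0\backslash D}\Phi(hg)=0$ for all $g\in\mathsf G$, then $\Phi=0$.*

*Proof.* Give all tensor constructions on $L_0$ their sup norms. We first find a vector $\omega$ of norm one in such a representation $\rho$, with
$$\|\rho(h)\omega\|>1\qquad\text{for all }h\in D\smallsetminus D_0.\tag{5}$$

*Case $n=3$.* Here $L_0=\mathbb Z_\ell\times\mathcal O_{E,\ell}$ and $D=E_\ell^\times$. Put
$$d_1=(1,1),\qquad\xi(x,y)=2x-\mathrm{tr}(y),\qquad\omega=d_1\otimes\xi.$$
Both $\|hd_1\|$ and $\|\xi\circ h^{-1}\|$ are at least $1$. The first equals $1$ only if $h$ is integral. The second equals $1$ only if $h^{-1}$ is integral, since the trace form is perfect. This proves (5).

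*Case $n=4$.* Here $h=(1,\alpha,B)$ with $\alpha\in\mathbb Q_\ell^\times$ and $B\in\mathrm{GL}_2(\mathbb Q_\ell)$. Put
$$d_1=e_1+e_2+e_3+e_4,\qquad d_2=(e_1+e_3)\wedge(e_2+e_4),\qquad\xi=x_1+x_2-x_3-x_4.$$
Take $\omega=d_1\otimes\xi\otimes d_2^{\otimes2}$, with the action twisted by $\det^{-1}$. We have
$$\|hd_2\|=\max\big(|\alpha|,\ |\det B|,\ \|Be_4\|,\ |\alpha|\,\|Be_3\|\big),$$
$$\|\rho(h)\omega\|\ge\max(1,|\alpha|)\cdot\max(1,|\alpha|^{-1})\cdot\frac{\|hd_2\|^2}{|\alpha\det B|}.$$
Each of the three factors is at least $1$. If all three equal $1$, then $|\alpha|=1$ and $\|hd_2\|^2=|\det B|$. This forces $|\det B|=\|hd_2\|=1$, so $B\in\mathrm{GL}_2(\mathbb Z_\ell)$. This proves (5).

In both cases, the line of $d_1$, the plane of $d_2$ (when $n=4$) and $\ker\xi$ form a full flag of direct summands of $L_0$. The vector $\omega$ is a highest weight vector for this flag.

Suppose $\Phi\ne0$. Choose $g$ in its support for which the operator norm $\|\rho(g)\|$ is maximal. By the Cartan decomposition, we may take $g$ diagonal in a basis adapted to the flag, with entries of weakly decreasing absolute value. Then $\rho(g)\omega=\lambda\omega$ with $|\lambda|=\|\rho(g)\|$.

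For $h\in D\smallsetminus D_0$, (5) gives $\|\rho(hg)\|>\|\rho(g)\|$, so $\Phi(hg)=0$. The sum in the lemma therefore equals $\Phi(g)\ne0$, a contradiction. ∎

**Lemma 6.** *An element of $\bar R[X_*]^\Omega$ that vanishes in $\bar R[X_*/\mathbb Z\tilde\mu]$ lies in $\mathsf S_G(\mathcal P)\cdot\bar R[X_*]^\Omega$.*

*Proof.* By invariance, the element is divisible by $1-e^{\mu'}$ for each $\mu'\in\Omega\tilde\mu$. These cocharacters are pairwise linearly independent, since they are distinct and all have last coordinate $1$. So each factor $1-e^{\mu'}$ is a non-zero-divisor modulo each of the others. By induction, their product divides the element. The quotient is invariant because the product is an invariant non-zero-divisor. ∎

**Proof of Theorem B(2).** One inclusion is part (1). Conversely, suppose $T\phi^0_\ell=\mathrm{Tr}f$. The group $\tilde\mu(\Delta)$ represents $K/K_1$. Hence $(T\phi_\ell^0)(x)=(\ell-1)f(x)$ whenever $x$ is fixed by $\tilde\mu$.

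This applies to all points $[(g,y),w]$ with $(g,y)\in\tilde M$ and $w\in\mathbb Q_\ell e_1$. At such a point, $\phi^0_\ell$ equals $1$ exactly when
$$|y|=|\nu(g)|,\qquad g^{-1}L_0\text{ is }\mathcal O\text{-stable},\qquad w\in g^{-1}L_0.$$
Necessity is immediate. For sufficiency, recall that $\mathcal O\otimes\mathbb Z_\ell$ is a product of discrete valuation rings. So some $\mathcal O$-linear automorphism carries $g^{-1}L_0$ to $L_0$. Extend it to $h\in H\cap\tilde M$ with $\nu(h)=\nu(g)$. Then $(g,y)\in Kh$ and $hw\in W(\mathbb Z_\ell)$.

The map $(g,y)\mapsto(g|_{L_0[1/\ell]},\,y/\nu(g))$ identifies $\tilde M/\tilde\mu(\mathbb Q_\ell^\times)$ with $\mathsf G\times\mathbb Q_\ell^\times$. By the description above, the function
$$m\mapsto\phi_\ell^0([m,e_1])-\phi_\ell^0([m,\ell^{-1}e_1])$$
is the pullback of the indicator function of $\mathsf KD\times\mathbb Z_\ell^\times$.

Let $\bar T(m)=\sum_{j\in\mathbb Z}T(m\tilde\mu(\ell)^j)$, regarded as an $\bar R$-valued function on $\mathsf G\times\mathbb Q_\ell^\times$. Apply (4) at $[m,e_1]$ and at $[m,\ell^{-1}e_1]$, and subtract. We obtain
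$$\sum_{h\in D/D_0}\bar T(gh,y)=0\qquad\text{for all }(g,y)\in\mathsf G\times\mathbb Q_\ell^\times.$$
Lemma 5, applied to $g\mapsto\bar T(g^{-1},y)$, gives $\bar T=0$.

By (3), the Satake transform of $\bar T$ is the image of $\mathsf S_G(T)$ in $\bar R[X_*/\mathbb Z\tilde\mu]$. Lemma 6 now gives $T\in(\ell-1,\mathcal P)$. ∎

## 4. The prime $p$

**Lemma 7.** *There is a grading of $\Lambda$, defined by a cocharacter of $G$, with $\Lambda_0=\mathbb Zw_0$ and the ranks stated in §1.3, such that $P=MN^+$ has the following properties.*

1. $Q\cap P\subset M\cap\ker\nu$.
2. *If $r\ge1$ and $u\in G(\mathbb Z_p)$ is congruent to $1$ modulo $p^r$, then $u=bs$ with $b\in P(\mathbb Z_p)$ and $s\in Q(\mathbb Z_p)$, both congruent to $1$ modulo $p^r$.*

*Proof.* We exhibit an isotropic flag and compute its stabilizer in $Q(A)$ for an arbitrary ring $A$.

*Case $n=3$.* Write elements of $\Lambda$ as $xe+yf$, with $x\in\mathcal O$ and $y\in\mathcal O^\vee$. Put
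$$F_1=\mathbb Ze,\qquad F_3=\mathbb Ze\oplus\{yf:y(1)=0\}.$$
If $h\in H(A)$ preserves $F_1$, then
$$h(xe)=\alpha xe,\qquad h(yf)=B(y)e+\nu(h)\alpha^{-1}yf,$$
where $\alpha\in A^\times$ and $B$ is $\mathcal O$-linear. Write $B=(B_1,B_2)$ according to $\mathcal O=\mathbb Z\times\mathcal O_E$.

Preserving $F_3$ means that $B_2(y_2)=-B_1y_2(1)\cdot1$ for all $y_2\in\mathcal O_E^\vee\otimes A$. The image of $B_2$ is then an ideal of $\mathcal O_E\otimes A$ contained in $A\cdot1$, so it is zero. Hence $B_1=0$ as well. Finally, $hw_0=w_0$ forces $\alpha=\nu(h)=1$. So the stabilizer is trivial.

*Case $n\ge4$.* Put
$$F_4=\langle e_1+e_3,\ e_2+e_4,\ f_1-f_3,\ f_2-f_4\rangle,$$
$$F_1=\langle e_1+e_2+e_3+e_4\rangle,\qquad F_3=F_1+\langle f_1-f_3,\ f_2-f_4\rangle.$$
The module $F_4$ is the graph of an anti-isometry $j:\langle e_1,f_1,e_2,f_2\rangle\to\langle e_3,f_3,e_4,f_4\rangle$. An element $h=(h_1,h_2,h_3)$ preserves it exactly when $h_3j=j(h_1\oplus h_2)$.

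Projection to the domain of $j$ identifies $F_1$ with $\langle e_1+e_2\rangle$ and $F_3$ with $\langle e_1+e_2,f_1,f_2\rangle$. Preserving these forces
$$h_ie_i=\alpha e_i,\qquad h_if_i=\nu(h)\alpha^{-1}f_i\qquad(i=1,2),$$
with a common $\alpha\in A^\times$. Fixing $w_0$ forces $\alpha=\nu(h)=1$. So the stabilizer is $\mathrm{Sp}(\Lambda^\flat)$, where $\Lambda^\flat=\langle e_i,f_i:i\ge5\rangle$. For $n=3$ put $\Lambda^\flat=0$.

*The grading.* In both cases the last member of the flag is Lagrangian in $(\Lambda^\flat)^\perp$, and $w_0$ pairs perfectly with $F_1$. Choose a basis of that Lagrangian, adapted to the flag, with every vector but the first orthogonal to $w_0$. Complete it to a symplectic basis of $(\Lambda^\flat)^\perp$ containing $\pm w_0$.

This basis splits the flag and its orthogonal flag. It gives a grading with $\mathbb Zw_0$ in degree zero, $F_1$ in the top degree, and $\Lambda^\flat$ in the middle when it is nonzero. The group $P$ is the stabilizer of the flag. Hence $Q\cap P=\mathrm{Sp}(\Lambda^\flat)$ as group schemes, which proves part 1.

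*Part 2.* The group $Q$ is smooth over $\mathbb Z$, being an extension of the stabilizer of $w_0$ in $\mathrm{GL}(W)$ by a smooth group. For $n=3$ we have $\dim Q=8=\dim G/P$. For $n\ge4$,
$$\dim Q-\dim\mathrm{Sp}_{2n-8}=5+(n-2)(2n-3)-(n-4)(2n-7)=8n-17.$$
This equals $\dim G/P$. Indeed, isotropic 4-spaces contribute $8n-22$, and flags of type $(1,3)$ in such a space contribute $5$.

Since we computed $Q\cap P$ as a scheme, it follows that $\mathrm{Lie}\,P+\mathrm{Lie}\,Q=\mathrm{Lie}\,G$ over $\mathbb F_p$. So the multiplication map $P\times Q\to G$ is smooth along the identity section. Hensel's lemma gives part 2. ∎

Let $x_0=[1,w_0]\in X(\mathbb Q_p)$. Its orbit is the open set $w\ne0$, and its stabilizer is $\{(s,\nu(s)):s\in Q(\mathbb Q_p)\}$. The formula $\beta((g,y)x_0)=gv$ therefore defines a continuous equivariant map from this orbit to $\mathcal V[1/p]$.

We let $\tilde G$ act on vector-valued functions by $(gf)(x)=g\cdot f(g^{-1}x)$, so that $\beta$ is invariant. Write $\delta$ also for $(\delta,1)$. For $r'\ge r\ge1$ put
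$$K_{t,r}=J_t\times(1+p^r\mathbb Z_p),\qquad C_t(r,r')=K_{t,r}\delta^{r'}x_0,\qquad f_{t,r}=p^{-\kappa r}\beta\cdot1_{C_t(r,r)}.$$
The function $f_{t,r}$ is $K_{t,r}$-invariant. It takes values in $\mathcal V$, because $\mathcal V$ is the sum of its weight spaces and so $p^{-\kappa}\delta$ preserves it.

**Proposition 8.** *We have $\mathrm{Tr}^{K_{t,r}}_{K_{t+1,r}}f_{t+1,r}=f_{t,r}$ and $\mathrm{Tr}^{K_{t,r}}_{K_{t,r+1}}f_{t,r+1}=Uf_{t,r}$.*

*Proof.* The stabilizer of $\delta^rx_0$ in $K_{t,r}$ fixes $\delta^rw_0=w_0$, so it lies in $K_{t+1,r}$. This proves the first identity.

Write $J_t^\pm=J_t\cap N^\pm$ and $J_t^0=J_t\cap M$. The group $N^-$ fixes $w_0$. For $u^+\in N^+$ and $m\in M$, the degree zero component of $u^+mw_0$ is $mw_0$. Hence the factorization of $J$ restricts to $J_t=J_t^+J_t^0J_t^-$.

Since $J$ contains the kernel of reduction modulo $p$, and $\delta$ is integral and fixes $w_0$, we also have
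$$\delta J_t^+\delta^{-1}\subset J_t^+,\qquad\delta^{-1}J_t^-\delta\subset J_t^-.$$
So $J_t\delta J_t/J_t$ is represented by the elements $u\delta$ with $u\in J_t^+/\delta J_t^+\delta^{-1}$.

Let $u\in J_t^-$. Then $\delta^{-r'}u\delta^{r'}\equiv1\bmod p^{r'}$, so this element equals $bs$ as in Lemma 7(2). Thus
$$(u,1)\delta^{r'}x_0=(\delta^{r'}b\delta^{-r'},\nu(s)^{-1})\,\delta^{r'}x_0.$$
The element $\delta^{r'}b\delta^{-r'}$ lies in $P$, is congruent to $1$ modulo $p^{r'}$, and fixes $w_0$. So it lies in $J_t\cap P=J_t^+J_t^0$. Therefore
$$C_t(r,r')=\big(J_t^+J_t^0\delta^{r'}\times(1+p^r\mathbb Z_p)\big)x_0.$$

By Lemma 7(1), a point $(um,y)x_0$ with $u\in N^+$ and $m\in M$ determines both $u$ and $y$. Since $\delta$ commutes with $M$, we obtain two disjoint unions:
$$C_t(r,r+1)=\bigsqcup_y(1,y)\,C_t(r+1,r+1)=\bigsqcup_uu\delta\,C_t(r,r).$$
Here $y$ runs over $(1+p^r\mathbb Z_p)/(1+p^{r+1}\mathbb Z_p)$, and $u$ runs over $J_t^+/\delta J_t^+\delta^{-1}$. Multiplying the indicator functions by $p^{-\kappa(r+1)}\beta$ gives the second identity. ∎

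## 5. From functions to cohomology

Let $\mathbb A$ be the ring of finite adeles away from $c$. We keep the levels $G(\mathbb Z_\ell)$ and $H(\mathbb Z_\ell)$ at the primes $\ell\mid c$, and regard $S_G$ and $S_H$ as towers over the remaining primes. The groups $G(\mathbb A)$ and $H(\mathbb A)$ act on the right, by precomposition on trivializations of rational Tate modules.

Let $\hat{\mathbb Z}'\subset\mathbb A$ be the ring of integral adeles, and put $Z=\mathrm{Isom}(\hat{\mathbb Z}',\hat{\mathbb Z}'(1))$. The group $\mathbb A^\times$ acts on $Z$ through its quotient by the positive rationals prime to $c$. In particular, a uniformizer $\ell$ placed at the prime $\ell$ acts on roots of unity of order prime to $\ell$ as $\sigma_\ell^{-1}$.

Put $\tilde S=S_G\times Z$. The Weil pairing gives an $H(\mathbb A)$-equivariant map $\iota:S_H\to\tilde S$.

In this section, $K$ denotes a compact open subgroup of $\tilde G(\mathbb A)$ whose projection defines a neat level for $G$. Then $\tilde S\to\tilde S(K)=\tilde S/K$ is a pro-étale $K$-torsor. Let $X^\circ\subset X(\mathbb A)$ be the open set where the adelic vector $w$ is nonzero.

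**Proposition 9.** *For every finite $\mathbb Z/p^s$-module $\mathcal M$ with a continuous action of $K$, Siegel units define an additive map*
$$\Theta_K:C_c^\infty(X^\circ,\mathcal M)^K\to H^{2q-1}(\tilde S(K),\mathcal M(q)).$$
*These maps commute with restriction, trace, translation by $\tilde G(\mathbb A)$, and equivariant maps of coefficient modules.*

*Proof.* **Step 1: units.** We use [Ka, Proposition 1.3]. Every elliptic curve $\mathcal E$ over a scheme has a canonical unit ${}_c\theta_{\mathcal E}$ on $\mathcal E\smallsetminus\mathcal E[c]$. These units are compatible with base change, and with norms under isogenies of degree prime to $c$.

The first factor of $H$ gives an elliptic curve over $S_H$, up to isogeny of degree prime to $c$. Each $\hat{\mathbb Z}'$-lattice $\Gamma\subset W(\mathbb A)$ selects a member $\mathcal E_\Gamma$ of this isogeny class, whose prime-to-$c$ torsion is $W(\mathbb A)/\Gamma$. For $w\notin\Gamma$ put
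$$\mathbf u(1_{w+\Gamma})=w^*({}_c\theta_{\mathcal E_\Gamma}).$$
Norm compatibility says that this respects subdivision of cosets. So it extends to an $H(\mathbb A)$-equivariant homomorphism
$$\mathbf u:C_c^\infty(W(\mathbb A)\smallsetminus0,\mathbb Z)\to H^0(S_H,\mathbb G_m).$$
By Galois descent, a function invariant under a neat level gives a unit at that level. Traces of functions give norms of units.

**Step 2: integer-valued functions.** For $g\in\tilde G(\mathbb A)$ put $H_g=H(\mathbb A)\cap g^{-1}Kg$. The map
$$\iota_g:S_H(H_g)\to\tilde S(K),\qquad y\mapsto\iota(y)g^{-1},$$
is a finite morphism of smooth varieties whose dimensions differ by $q-1$. So it has a Gysin map.

For $f\in C_c^\infty(X^\circ,\mathbb Z)^K$, the function $f_g(w)=f([g,w])$ is $H_g$-invariant. Let $\partial$ be the Kummer map modulo $p^s$, and put
$$\Theta_K(f)=\sum_{g\in K\backslash\tilde G(\mathbb A)/H(\mathbb A)}\iota_{g*}\,\partial\mathbf u(f_g).$$
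The sum is finite. By equivariance of $\mathbf u$, it is independent of the representatives and commutes with translation.

Let $K'\subset K$ be open. Let $g'\in Kg$ run over representatives of $K'\backslash Kg/H_g$, and put $H'_{g'}=H(\mathbb A)\cap g'^{-1}K'g'$. Since the towers are torsors,
$$S_H(H_g)\times_{\tilde S(K)}\tilde S(K')=\bigsqcup_{g'}S_H(H'_{g'}).$$
Étale base change for Gysin maps now gives compatibility with restriction.

If $f'$ is $K'$-invariant, then $(\mathrm{Tr}f')_g=\sum_{g'}\mathrm{Tr}^{H_g}_{H'_{g'}}f'_{g'}$. Step 1 and functoriality of Gysin maps then give compatibility with trace.

**Step 3: coefficients.** Let $f$ be $\mathcal M$-valued and $K$-invariant. Choose a finite $K$-stable family $\mathcal C$ of disjoint compact open sets that covers the support of $f$, with $f$ constant on each member. The nonzero level sets form such a family. Let $K_C$ be the stabilizer of $C$. Then $f(C)\in\mathcal M^{K_C}$, and we define
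$$\Theta_K(f)=\sum_{C\in K\backslash\mathcal C}\mathrm{Tr}^K_{K_C}\big(\Theta_{K_C}(1_C)\cup f(C)\big).$$

By Step 2 and the projection formula, subdividing $\mathcal C$ does not change this class. Neither does adding sets on which $f$ vanishes. So the class is independent of $\mathcal C$. It is therefore additive in $f$, and it commutes with translations and with maps of coefficients.

Let $K'\subset K$ be open, let $C$ be a $K'$-stable compact open set, and let $m\in\mathcal M^{K'}$. We claim that
$$\Theta_K\big(\mathrm{Tr}_{K'}^K(1_C\,m)\big)=\mathrm{Tr}^K_{K'}\big(\Theta_{K'}(1_C)\cup m\big).\tag{6}$$
Subdivide $C$ and replace $K'$ by the stabilizers of the pieces. We may then assume that $C$ belongs to a $K$-stable family of disjoint sets. By the projection formula, both sides of (6) equal
$$\mathrm{Tr}^K_{K_C}\big(\Theta_{K_C}(1_C)\cup\mathrm{Tr}^{K_C}_{K'}m\big).$$

The functions appearing in (6) generate $C_c^\infty(X^\circ,\mathcal M)^K$. Compatibility with trace now follows from transitivity of traces. Compatibility with restriction follows from Step 2 and the Mackey double coset formula. ∎

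*Remark.* An $H$-equivariant map $\mathrm{TSym}^kW\to\mathcal V$ gives a $Q$-fixed vector $v$, the image of $w_0^{\otimes k}$. For this vector, Step 3 takes $k$-th moments of Siegel units. By Kings [Ki] (see [CR, §4.1]), those moments are the integral étale Eisenstein classes. So the construction below is the one used in [CR].

## 6. Proofs of the global results

**Proof of Theorem A.** Let $\ell\notin\Sigma$. Since $\mathcal P_\ell(\ell^a[\ell])\equiv\mathcal P\bmod(\ell-1)$, Theorem B(1) provides a $\mathbb Z_p$-valued function $\phi'_\ell$, invariant under $G(\mathbb Z_\ell)\times(1+\ell\mathbb Z_\ell)$, with
$$\mathrm{Tr}\,\phi'_\ell=\mathcal P_\ell(\ell^a[\ell])\,\phi_\ell.$$
Fix one such function for each $\ell\notin\Sigma$.

The quotient of $\tilde S$ at level $K^pJ_t\times\{y\in(\hat{\mathbb Z}')^\times:y\equiv1\bmod mp^r\}$ is $S_t\otimes\mathbb Q(\zeta_{mp^r})$. At this level, define
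$$z_{m,t,r}=\varprojlim_s\ \Theta\Big(f_{t,r}\otimes\bigotimes_{\ell\mid m}\phi'_\ell\otimes\bigotimes_{\ell\nmid mpc}\phi_\ell\ \bmod p^s\Big).\tag{7}$$
The function inside is invariant, locally constant and compactly supported. Its support lies in $X^\circ$, because $w_p\ne0$ on the support of $f_{t,r}$.

Each Hecke operator is a linear combination of composites of a restriction, a translation and a trace. For $U$, the translation is accompanied by the coefficient map $p^{-\kappa}\delta$. So $\Theta$ commutes with all these operators, by Proposition 9.

Relations 1 and 2 now follow from Proposition 8. Relation 3 follows from the choice of $\phi'_\ell$, since $[\ell]$ acts on cohomology as $\sigma_\ell^{-1}$. ∎

**Proof of Corollary C.** Fix $s$, and put $B^j=H^j(S_{t,\bar{\mathbb Q}},\mathcal V(q)/p^s)$. These groups are finite, so some monic polynomial in $U$ kills all of them. By the Hochschild–Serre spectral sequence, a fixed power of that polynomial kills $H^{d+1}(S_{t,F},\mathcal V(q)/p^s)$ for every number field $F$. Hence $e_{\rm ord}=\lim_kU^{k!}$ is defined on these groups, and $U$ is invertible on its image.

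The classes $U^{-r}e_{\rm ord}z_{m,t,r}$ are norm compatible in $r$ and still satisfy relation 3. Their images in $H^0(\mathbb Q(\zeta_{mp^r}),B^{d+1})$ vanish, by the universal norm argument used in [Lo]. Indeed, these finite $p$-groups stabilize as $r$ grows, and the norm maps then become multiplication by $p$.

The spectral sequence therefore gives classes in $H^1(\mathbb Q(\zeta_{mp^r}),B^d)$. Passing to the limit over $s$ and applying $\mathrm{pr}$, we obtain classes
$$\mathbf c_{m,r}\in H^1(\mathbb Q(\zeta_{mp^r}),\mathbf T).$$
By Theorem A and (1), they satisfy
$$\mathrm{cores}\,\mathbf c_{m,r+1}=\mathbf c_{m,r},\qquad\mathrm{cores}\,\mathbf c_{m\ell,r}=\det\big(1-\mathrm{Fr}_\ell^{-1}Y\mid\mathbf T^\vee(1)\big)\big|_{Y=\sigma_\ell^{-1}}\,\mathbf c_{m,r}.$$

For a number field $F\subset\bigcup_{m,r}\mathbb Q(\zeta_{mp^r})$, let $m$ be the prime-to-$p$ part of its conductor. Define $\mathbf c_F$ as the corestriction of $\mathbf c_{m,r}$ for large $r$. The family $(\mathbf c_F)$ is an Euler system. ∎

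**Consequence for Selmer groups.** Suppose that $\mathbf V=\mathbf T[1/p]$ is irreducible, and that some $\tau\in\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q(\zeta_{p^\infty}))$ satisfies $\dim\mathbf V/(\tau-1)\mathbf V=1$. If $\mathbf c_{\mathbb Q}$ is not torsion, then [Ru, Theorem 2.2.3] shows that the Selmer group of $\mathrm{Hom}(\mathbf T,\mu_{p^\infty})$, with the strict local condition at $p$, is finite.
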